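\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\di}{\operatorname{div}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\begin{document}
\title{\bf Global solutions to the three-dimensional full compressible
Navier--Stokes equations with vacuum at infinity and arbitrarily large
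P\'eclet number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a viscous, heat-conducting ideal gas in $\R^3$ with vacuum at
infinity. Wen and Zhu obtained global strong solutions for large data
when the viscosity $\mu$ is large and the heat conductivity satisfies
$\kappa\sim\mu^r$ with $\frac32<r<5$. A recent criterion of Xu and Zhong
covers $-\frac1{81}<r<\frac52$. We prove global existence for large $\mu$
and every $\kappa\ge\mu^{-1}(\log\mu)^{-\delta}$, where $\delta>0$ is an
absolute constant. This follows from a scaling-invariant criterion in
which the P\'eclet number of the data may be arbitrarily large, provided
that the Reynolds number is small in terms of it. In this regime the
viscous heating is no longer a perturbation of the heat conduction. We
control it by a maximum principle for the Newtonian potential of the
pressure and a monotonicity formula for the truncated temperature. The
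solutions decay exponentially without further restrictions.
\end{abstract}

\noindent{\bf Key Words}: Full compressible Navier--Stokes equations,
global strong solutions, vacuum, P\'eclet number, maximum principle.\\[1mm]
\noindent{\bf 2020 Mathematics Subject Classification}. 35Q30, 76N10, 35B50.

\tableofcontents

\section{Introduction}

The density $\rho\ge0$, velocity $u$ and temperature $\theta\ge0$ of a
viscous, heat-conducting ideal gas in $\R^3$ obey
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\di(\rho u)=0,\\
\rho(u_t+u\cdot\nabla u)+\nabla P=\mu\Delta u+(\mu+\lambda)\nabla\di u,\\
c_v\rho(\theta_t+u\cdot\nabla\theta)+P\di u
=\kappa\Delta\theta+\frac\mu2|\nabla u+(\nabla u)^T|^2+\lambda(\di u)^2.
\end{cases}
\end{equation}
Here $P=R\rho\theta$, the constants $R,c_v,\mu,\kappa$ are positive, and
$2\mu+3\lambda\ge0$. We write $\gamma=1+R/c_v$ and $\nu=2\mu+\lambda$, and
prescribe
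\begin{equation}\label{IC}
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0),\qquad
(\rho,u,\theta)\to(0,0,0)\quad\text{as }|x|\to\infty.
\end{equation}

Away from vacuum, global solutions near a constant state go back to
Matsumura and Nishida \cite{MN}. In the presence of vacuum, Feireisl
\cite{F} constructed variational solutions for temperature-dependent
conductivities, Cho and Kim \cite{CK} developed the local theory of
strong solutions, and Huang and Li \cite{HL18} found global classical
solutions of small energy with a positive far-field state. Global
regularity for all data is not to be expected; see the implosions
constructed by Gu and Huang \cite{GH}.

The first global result for the far field \eqref{IC} is due to Wen and
Zhu \cite{WZ}. Given bounds on $\|\rho_0\|_{L^\infty}$,
$\|\nabla u_0\|_{L^2}$ and $\|\sqrt{\rho_0}\theta_0\|_{L^2}$, their theorem
gives a global strong solution if the initial mass lies below a
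threshold with explicit dependence on $\mu,\lambda,\kappa$. It covers two
classes of data: small mass for fixed coefficients, and arbitrary mass
when $\mu$ is large and $\kappa\sim\mu^r$ with $\frac32<r<5$.

The first class has been enlarged several times. Liang \cite{Liang} and
Lai, Xu and Zhang \cite{LXZ} treated small energy. Li \cite{Li} and Wen
\cite{Wen} found scaling-invariant conditions which allow infinite mass.
Dai, Wu, Xu and Zhang \cite{DWXZ} allowed large energy when $\gamma$ is
close to $1$. For the second class, the closest work is that of Xu and
Zhong \cite[Theorem 2.2]{XZ}, who removed the need for large $\kappa$. For
fixed data with $\nabla u_0\not\equiv0$ and $\rho_0\theta_0\not\equiv0$,
bounded $\lambda/\mu$ and $\mu\ge1$, their condition is the smallness of
\[
\mu^{-1/2}(1+\kappa^{-1})^{81/2}+\mu^{-5/2}(1+\kappa)(1+\kappa^{-1})^{87/2}.
\]
It admits $\kappa\sim\mu^r$ for $-\frac1{81}<r<\frac52$. Together,
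\cite{WZ} and \cite{XZ} thus cover $-\frac1{81}<r<5$.

How much heat conduction does a very viscous gas need in order to stay
regular? Two dimensionless numbers are relevant; they are defined in
\eqref{numbers}. The Reynolds number $\Rey$ compares inertia with
viscosity and is of order $\mu^{-2}$ for fixed data. The P\'eclet number
$\Pe$ compares the time of heat conduction with the time in which the
pressure deforms the gas, and is of order $(\kappa\mu)^{-1}$. In the
ranges above both numbers tend to zero. We show that $\Pe$ need not be
small: the solution is global if
\[
\Rey\le\exp\{-C_*(1+\Pe)^p\}.
\]
This covers every $r\ge-1$, and even allows $\kappa\mu\to0$.

Two difficulties appear when $\Pe$ is large.

\medskip
$(D_1)$: Small inertia does not make the problem nearly linear. Let
$\psi=(-\Delta)^{-1}P$. If inertia is dropped altogether, then in suitable
units $u=-\nabla\psi$ and
\[
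\rho(\theta_t+u\cdot\nabla\theta)-\Pe^{-1}\Delta\theta
=c_0\big(|\nabla^2\psi|^2-(\Delta\psi)^2\big),\qquad c_0=2(\gamma-1)\mu/\nu.
\]
The right side is nonlocal and has no sign, and the total energy is
supercritical. The usual estimate of $\int\rho\theta^2$ requires
$\Pe\,\|\psi\|_{L^\infty}$ to be small.

\medskip
$(D_2)$: The norm $\|\psi\|_{L^\infty}$ is critical, so a bound for it gives
no smallness on small scales. Moreover, the temperature equation is
elliptic in vacuum, and heat can reach a point instantly from far away.
Local parabolic regularity theory is therefore unavailable.

\medskip
For $(D_1)$, we show that $\psi$ satisfies a maximum principle for every
$\gamma>1$ and $\kappa>0$, up to errors caused by inertia
(Lemma \ref{le:max}). It rests on an identity which is an integrated form
of Weiss's monotonicity formula \cite{Weiss}. The square term in the
identity is used in the spirit of the nonlinear maximum principles of
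Constantin and Vicol \cite{CV}. For $(D_2)$, we prove that the very hot
part of the gas generates only a small potential
(Proposition \ref{pr:hot}). The main tool is a monotonicity formula for a
concave truncation of $\theta$. It limits the number of time scales on
which heat can be raised to a higher temperature. Counting scales against
a bounded critical quantity is an idea familiar from the incompressible
theory; see \cite{Tao}.

Several ingredients come from earlier work. The splitting of $u$ into a
pressure-driven part and a remainder appears in \cite{SWZ}. The potential
$\psi$ is used as a test function in \cite{DWXZ}, in a regime where it is
small; \eqref{en0} and \eqref{pot} below have counterparts there. The
density is bounded by the method of Lions \cite{Lions} and Desjardins
\cite{Des}, as in \cite{WZ,Li}.

\medskip
\noindent{\bf Notation.}
(i) $\int f=\int_{\R^3}f\,dx$ and $\|f\|_s=\|f\|_{L^s(\R^3)}$.
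(ii) $D^{j,s}=\{f\in L^1_{\rm loc}:\nabla^jf\in L^s\}$, $D^j=D^{j,2}$,
$D_0^1=L^6\cap D^1$, and $\dot H^{-1}$ is the dual of $D^1_0$.
(iii) $\dot f=f_t+u\cdot\nabla f$.
(iv) $\Gamma(x)=1/(4\pi|x|)$.
(v) $m_0=\int\rho_0$.

\medskip
Section \ref{s2} states the results. Section \ref{s3} contains the
estimates for $\psi$. Global existence is proved in Section \ref{s4} and
decay in Section \ref{s5}. The Appendix collects the known results and
elementary inequalities that we use.

\section{Main results}\label{s2}

We work in the solution class of \cite{CK,WZ}.

\begin{definition}[Strong solution]
Let $q\in(3,6)$. A strong solution on $[0,T]$ is a triple
$(\rho,u,\theta)$ with $\rho,\theta\ge0$ which satisfies \eqref{NS} almost
everywhere, satisfies \eqref{IC}, and has the regularity
\begin{gather*}
\rho\in C([0,T];H^1\cap W^{1,q}),\qquad \rho_t\in C([0,T];L^2\cap L^q),\\
(u,\theta)\in C([0,T];D_0^1\cap D^2)\cap L^2(0,T;D^{2,q}),\\
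(u_t,\theta_t)\in L^2(0,T;D^1_0),\qquad
(\sqrt\rho u_t,\sqrt\rho\theta_t)\in L^\infty(0,T;L^2).
\end{gather*}
It is global if this holds for all $T>0$.
\end{definition}

As in \cite{WZ}, the data satisfy
\begin{equation}\label{data}
\rho_0,\theta_0\ge0,\qquad \rho_0\in L^1\cap H^1\cap W^{1,q},\qquad
(u_0,\theta_0)\in D_0^1\cap D^2,
\end{equation}
and, for some $g_1,g_2\in L^2$,
\begin{equation}\label{comp}
\begin{cases}
\mu\Delta u_0+(\mu+\lambda)\nabla\di u_0-\nabla(R\rho_0\theta_0)=\sqrt{\rho_0}\,g_1,\\
\kappa\Delta\theta_0+\frac\mu2|\nabla u_0+(\nabla u_0)^T|^2+\lambda(\di u_0)^2=\sqrt{\rho_0}\,g_2.
\end{cases}
\end{equation}

\subsection{Global strong solution}

Let $\bar\rho,K_1,K_2,E_0$ be positive numbers such that
\begin{equation}\label{bounds}
\rho_0\le\bar\rho,\quad \|\nabla u_0\|_2^2\le K_1,\quad
\int\rho_0\theta_0^2\le K_2,\quad
\int\rho_0\Big(\frac{|u_0|^2}2+c_v\theta_0\Big)\le E_0,
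\end{equation}
and set
\begin{equation}\label{numbers}
\cN=(\bar\rho^3E_0K_1)^{1/2}+(R^2\bar\rho^4E_0K_2)^{1/3},\qquad
\Rey=\frac{\cN}{\nu^2},\qquad \Pe=\frac{c_v\cN}{\kappa\nu}.
\end{equation}

\begin{theorem}[Global strong solution]\label{th1}
There is an absolute constant $p\ge1$, and for each $\gamma>1$ and
$\ell\ge0$ there is $C_*=C_*(\gamma,\ell)>0$, with the following property.
Let $\mu,\kappa>0$ and $-\frac23\mu\le\lambda\le\ell\mu$, and assume
\eqref{data}--\eqref{bounds}. If
\begin{equation}\label{crit}
\Rey\le\exp\big\{-C_*(1+\Pe)^p\big\},
\end{equation}
then \eqref{NS}--\eqref{IC} has a unique global strong solution, and
$\rho\le\frac32\bar\rho$.
\end{theorem}

In terms of the mass, this reads as follows.

\begin{corollary}\label{cor}
Fix $\bar\rho,K_1,K_2,R,\gamma,\ell$. Assume \eqref{data}, \eqref{comp}, the
first three bounds in \eqref{bounds}, $m_0>0$ and
$-\frac23\mu\le\lambda\le\ell\mu$.

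{\rm(i)} For every $a>0$, however large, there is $\ep_0>0$, depending
only on $a$ and the fixed numbers, such that the strong solution is
global whenever
\[
m_0^{1/6}+m_0^{1/3}\le\min\{\ep_0\mu^2,\ a\kappa\mu\}.
\]

{\rm(ii)} Let $\delta=1/(2p)$. There is $\mu_0>1$, depending only on $m_0$
and the fixed numbers, such that the strong solution is global whenever
\[
\mu\ge\mu_0,\qquad \kappa\ge\mu^{-1}(\log\mu)^{-\delta}.
\]
\end{corollary}

\begin{proof}
By the H\"older and Sobolev inequalities we may take
$E_0=C\bar\rho^{1/3}m_0^{2/3}K_1+c_v(m_0K_2)^{1/2}$. Then
$\cN\le C'(m_0^{1/6}+m_0^{1/3})$, where $C'$ depends only on the fixed
numbers. Note that $\nu\ge\mu$. In (i), $\Pe\le c_vC'a$ and
$\Rey\le C'\ep_0$. In (ii), $(1+\Pe)^p=O(\sqrt{\log\mu})$ and
$\Rey=O(\mu^{-2})$. In both cases \eqref{crit} follows.
\end{proof}

\begin{remark}
For fixed coefficients, (i) contains the small-mass theorem of \cite{WZ}.
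For $\kappa\sim\mu^r$ with any $r\ge-1$ and $\mu$ large, it admits masses of
order $\mu^{\min\{6,\,3+3r\}}$. In the range $\frac32<r<5$ this is $\mu^6$,
whereas the threshold of \cite{WZ} is at most of order $\mu^{12/7}$.
\end{remark}

\begin{remark}
Condition \eqref{comp} holds for all coefficients at once if $u_0$ and
$\theta_0$ are smooth and compactly supported in $\{\rho_0>0\}$. Thus (ii)
applies to fixed data of any size. Unlike \cite{XZ}, we keep
\eqref{comp}. Unlike \cite{Li,Wen,DWXZ}, we assume finite mass, although
its value does not enter \eqref{crit}.
\end{remark}

\begin{remark}
The strongest conceivable statement of this kind would replace
\eqref{crit} by $\Rey\le\ep_0(\gamma,\ell)$, with no reference to $\kappa$.
We neither prove nor disprove it. The maximum principle below is uniform
in $\kappa$, but our estimates of the inertial errors are not.
\end{remark}

\subsection{Asymptotic behavior}

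Exponential decay is obtained in \cite{WZ} under a second restriction on
the mass. Here it holds throughout the range \eqref{crit}.

\begin{theorem}[Asymptotic behavior]\label{th2}
The solution of Theorem \ref{th1} satisfies
\[
\int\big(\rho|u|^2+\rho\theta^2+|\nabla u|^2\big)\le\bar Ce^{-t/\bar C},\qquad t\ge0,
\]
where $\bar C$ depends on the coefficients and on $\bar\rho,K_1,K_2,E_0,m_0$.
\end{theorem}

\section{The potential of the pressure}\label{s3}

From now on $C$ denotes positive constants depending only on $\gamma$ and
$\ell$.

\subsection{Rescaling}

Put $L=\bar\rho E_0/\cN$ and $t_0=\bar\rho\nu L^2/\cN$. We measure
$x,t,\rho,u,\theta$ in the units $L$, $t_0$, $\bar\rho$, $L/t_0$,
$\nu/(R\bar\rho t_0)$, respectively, and write
\[
\ep=\Rey,\qquad k=\Pe^{-1},\qquad
\tilde\mu=\frac\mu\nu\in\Big[\frac1{2+\ell},\frac34\Big],\qquad
c_0=2(\gamma-1)\tilde\mu.
\]
Then $P=\rho\theta$, and \eqref{NS} becomes
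\begin{equation}\label{sys}
\rho_t+\di(\rho u)=0,\qquad \ep\rho\dot u+\nabla P=\cL u,\qquad
\rho\dot\theta=P_t+\di(Pu)=k\Delta\theta+\cH,
\end{equation}
where $\cL=\tilde\mu\Delta+(1-\tilde\mu)\nabla\di$ and
\[
\cH=(\gamma-1)\big(Q(\nabla u)-P\di u\big),\qquad
Q(\nabla u)=\frac{\tilde\mu}2|\nabla u+(\nabla u)^T|^2+(1-2\tilde\mu)(\di u)^2\ge0.
\]
By the definition of $\cN$, the data satisfy
\begin{equation}\label{ndata}
\rho_0\le1,\quad \ep\|\nabla u_0\|_2^2\le1,\quad \int\rho_0\theta_0^2\le1,\quad
\int\Big(\frac\ep2\rho_0|u_0|^2+\frac{\rho_0\theta_0}{\gamma-1}\Big)\le1.
\end{equation}

In Sections \ref{s3} and \ref{s4} we assume $\ep\le1$ and consider a strong
solution on $[0,T]$ with $\rho\le2$. Define
\[
\psi=\Gamma*P\ge0,\qquad \Psi(t)=\|\psi(t)\|_\infty,\qquad
v=-\nabla\psi,\qquad w=u-v.
\]
Then $\di v=P$, $\cL v=\nabla P$ and $\cL w=\ep\rho\dot u$.

The mass is conserved \cite[Lemma 3.1]{WZ}, so
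$P\in C([0,T];L^1\cap H^1\cap W^{1,q})$. Hence $\psi(t)$ is $C^2$ with bounded
derivatives, $\psi$ and $v$ vanish at infinity, and $v\in C([0,T];H^2)$.
Also $\rho\dot u$, $\rho\dot\theta$ and $\Delta\theta$ lie in
$L^\infty(0,T;L^1\cap L^2)$. These facts justify the integrations by parts
below. The effect of $w$ will be measured by
\[
\zeta(t)=\big(V+\|\nabla w\|_2\big)\|\nabla^2w\|_2,\qquad
V(t)^2=\sup_x\int\frac{|v(y,t)|^2}{|y-x|^2}\,dy.
\]

\subsection{A maximum principle}

\begin{lemma}\label{le:eq}
Let $D=\Gamma*\di(Pv)$. The function $\psi_t$ is bounded and continuous, and
\begin{gather}
\psi_t+k\theta+\frac{c_0}2|v|^2+(1+c_0)D=w\cdot v+f,\label{psi}\\
\|f\|_\infty+\|w\|_\infty^2+\big\|\Gamma*|\nabla w|^2\big\|_\infty\le C\zeta.\label{err}
\end{gather}
In particular,
\begin{equation}\label{psi2}
\psi_t+k\theta+(1+c_0)D\le C\zeta.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sys}, $\psi_t+k\theta=\Gamma*\cH-\Gamma*\di(Pu)$. The first claim
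follows, since $\cH\in C([0,T];L^1\cap L^2)$ and
$Pu\in C([0,T];L^1\cap L^\infty)$. As $\nabla v$ is symmetric,
\begin{equation}\label{null}
\begin{gathered}
\di(Pv)=\di\di\big(v\otimes v-\tfrac12|v|^2\,\mathrm{Id}\big),\\
|\nabla v|^2-P^2=\di(v\cdot\nabla v-Pv)=\tfrac12\Delta|v|^2-\di(Pv).
\end{gathered}
\end{equation}
Expanding $u=v+w$ gives
\begin{equation}\label{Hsplit}
\cH=c_0(|\nabla v|^2-P^2)+Q_1(\nabla v,\nabla w)+(\gamma-1)Q(\nabla w),
\end{equation}
where $Q_1$ is bilinear with constant coefficients bounded by $C$. Thus
\eqref{psi} holds with
\[
f(x)=\Gamma*\big(Q_1(\nabla v,\nabla w)+(\gamma-1)Q(\nabla w)\big)(x)
-\int(\nabla\Gamma)(x-y)\cdot\big(w(y)-w(x)\big)\di v(y)\,dy.
\]
Integrating by parts to remove the derivatives from $v$, we get
\[
|f(x)|\le C\int\frac{|v|}{|y-x|}\Big(|\nabla^2w|+\frac{|\nabla w|}{|y-x|}
+\frac{|w-w(x)|}{|y-x|^2}\Big)dy+C\int\frac{|\nabla w|^2}{|y-x|}\,dy.
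\]
Now \eqref{err} follows from \eqref{hardy} and \eqref{agmon}. Finally
$w\cdot v\le\frac{c_0}2|v|^2+C|w|^2$, which gives \eqref{psi2}.
\end{proof}

\begin{lemma}\label{le:id}
Fix $t$ and $x$. For $s\in\R$ and $\omega\in\mathbb S^2$ put
\[
g(s,\omega)=e^{-s}\big(\psi(x)-\psi(x+e^s\omega)\big),\qquad
S(x)=\frac3{4\pi}\int_\R\int_{\mathbb S^2}(\partial_sg)^2\,d\omega\,ds.
\]
Then
\begin{equation}\label{id}
D(x)=\frac1{4\pi}\int P(y)\frac{\psi(x)-\psi(y)}{|y-x|^3}\,dy+S(x).
\end{equation}
\end{lemma}

\begin{proof}
Take $x=0$ and $h=\psi(0)-\psi$, so that $\nabla h=v$, $\Delta h=P$ and
$4\pi D(0)=\int\Delta h\,(y\cdot\nabla h)|y|^{-3}$. With $y=e^s\omega$,
\[
y\cdot\nabla h-h=e^sg_s,\qquad
\Delta h=e^{-s}(g_{ss}+3g_s+2g+\Delta_\omega g),\qquad |y|^{-3}dy=d\omega\,ds.
\]
Therefore
\[
\int\Delta h\,\frac{y\cdot\nabla h-h}{|y|^3}\,dy
=3\int_\R\int_{\mathbb S^2}g_s^2
+\frac12\Big[\int_{\mathbb S^2}\big(g_s^2+2g^2-|\nabla_\omega g|^2\big)\Big]_{s=-\infty}^{s=+\infty}.
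\]
The bracket vanishes at $+\infty$ because $h$ is bounded and
$\nabla h\to0$. As $s\to-\infty$, we have $g_s\to0$ and $g\to v(0)\cdot\omega$ in
$C^1(\mathbb S^2)$. The limit satisfies $-\Delta_\omega g=2g$, so the bracket
vanishes there too.
\end{proof}

\begin{lemma}\label{le:max}
Let $b(t)$ be either zero or a positive $C^1$ function on a compact time
interval, and let $m(t)=\max_y\big(\psi(y,t)-b(t)|y|^2\big)$. Then $m$ is
Lipschitz. For almost every $t$ and every maximum point $x$,
\begin{equation}\label{max}
m'+S(x)+b'|x|^2\le C(b\Psi+\zeta).
\end{equation}
In particular, $\Psi(t)\le\Psi(0)+C\int_0^t\zeta$.
\end{lemma}

\begin{proof}
The function $m$ is Lipschitz because $\psi_t$ is bounded and
$b|x|^2\le\Psi$ at maximum points. Where $m$ is differentiable,
$m'=\psi_t(x,t)-b'|x|^2$. At $x$ we have
\[
\psi(x)-\psi(y)\ge-2bx\cdot(y-x)-b|y-x|^2,\qquad
\frac1{4\pi}\int P(y)\frac{y-x}{|y-x|^3}\,dy=\nabla\psi(x)=2bx.
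\]
Since $P\ge0$, \eqref{id} gives
$D(x)\ge S(x)-4b^2|x|^2-b\psi(x)\ge S(x)-5b\Psi$. Insert this in
\eqref{psi2} and use $\theta\ge0$.
\end{proof}

\subsection{The potential of the hot gas}

The next proposition turns a bound on $\psi$ of any size into smallness.

\begin{proposition}\label{pr:hot}
Let $M\ge2$, $N\ge1$ and $I=[t_*-e^{-8N},t_*]\subset[0,T]$. Suppose that
\begin{equation}\label{hyp}
\frac1M\le k\le M,\qquad \sup_I\big(\|P\|_1+\Psi\big)\le M,\qquad
\int_I\zeta\,dt\le\frac1N,\qquad \int_I\|\nabla\theta\|_2\,dt\le e^N.
\end{equation}
Then, with an absolute exponent $p_0$,
\[
\big\|\Gamma*\big(P\one_{\{\theta>e^{9N}\}}\big)(t_*)\big\|_\infty\le CM^{p_0}N^{-1/40}.
\]
\end{proposition}

The proof occupies the rest of this section, where $K$ stands for
quantities $CM^j$ with absolute exponents $j$. By translation it suffices
to estimate the potential at the origin. For $r>0$ put
\[
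d_r=(|y|^2+r^2)^{1/2},\qquad \Gamma_r=\frac1{4\pi d_r},\qquad
\varphi_r=-\Delta\Gamma_r=\frac{3r^2}{4\pi d_r^5},\qquad \av h_r=\int h\varphi_r.
\]
Note that $\int\varphi_r=1$ and $|\nabla\Gamma_r|\le\Gamma_r/d_r$. By
\eqref{U2}, on $I$ we have
\begin{equation}\label{basic}
\int P\Gamma_r=\av\psi_r\le M,\qquad \int|v|^2\Gamma_r\le M^2.
\end{equation}
By \eqref{null}, $\av D_r=\int\nabla^2\Gamma_r:(v\otimes v-\frac12|v|^2\mathrm{Id})$.
Hence \eqref{psi2} implies
\begin{equation}\label{mean}
\av{\psi_t}_r+k\av\theta_r\le C\int|v|^2d_r^{-3}+C\zeta.
\end{equation}
Unless stated otherwise we take $r=r(t)=\sqrt{t_*-t}$, so that
$\partial_t\Gamma_r=d_r^{-3}/(8\pi)$. We average over time scales by
\[
\Av(\phi)=\frac1N\int_J\phi(t)\,\frac{dt}{r^2},\qquad
J=[t_*-e^{-8N},\,t_*-e^{-9N}].
\]
Thus $\Av(1)=1$. We first show that $\psi$ is almost constant on most
parabolic scales.

\begin{lemma}\label{le:flat}
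With the hypotheses of Proposition \ref{pr:hot},
\begin{gather}
\psi(0,t_*)\le\Av\big(\av\psi_r\big)+KN^{-1/5},\label{flat1}\\
\Av\Big(r^2\int(P+|v|^2)d_r^{-3}\Big)\le KN^{-1/5}.\label{flat2}
\end{gather}
\end{lemma}

\begin{proof}
Apply Lemma \ref{le:max} on $J$ with $b=1/(Nr^2)$. Then $0\le m\le M$ and, at
a maximum point $x$,
\begin{equation}\label{Sx}
1+Nr^2S(x)+\frac{|x|^2}{r^2}\le\phi(t):=K+Nr^2(C\zeta-m'),\qquad \Av(\phi)\le K.
\end{equation}
Let $h=m-\psi$. Then $|h|\le M$ and $h\ge-b|y|^2$, so the negative part of
$h$ satisfies
\begin{equation}\label{hminus}
\av{h^-}_r\le\sqrt{bM}\,\av{|y|}_r\le KN^{-1/2}.
\end{equation}

Let $\bar\psi(\varrho)$ be the mean of $\psi$ over $\partial B_\varrho(x)$, and
let $a=N^{1/5}$. The spherical mean of $g(\log\varrho,\cdot)$ in
Lemma \ref{le:id} is $(\psi(x)-\bar\psi(\varrho))/\varrho$. Comparing its
values at $\varrho$ and $a\varrho$ by the Cauchy--Schwarz inequality gives
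\[
\psi(x)-\bar\psi(\varrho)\le\frac Ma+\varrho\,\big(S(x)\log a\big)^{1/2}.
\]
By Newton's theorem and $d_r\le|y-x|+|x|+r$,
\[
\bar\psi(\varrho)=\frac1{4\pi}\int\frac{P(y)\,dy}{\max\{\varrho,|y-x|\}}
\le\Big(1+\frac{|x|+r}\varrho\Big)\av\psi_r.
\]
Take $\varrho=ar$. Since $m\le\psi(x)$ and $\log a\le a$, \eqref{Sx} yields
\[
\av h_r\le\frac Ma\Big(2+\frac{|x|}r\Big)+a^{3/2}\big(r^2S(x)\big)^{1/2}
\le KN^{-1/5}\phi.
\]
Together with \eqref{hminus}, this gives
\begin{equation}\label{hsmall}
\Av\big(\av{|h|}_r\big)\le KN^{-1/5}.
\end{equation}

Now fix $t\in J$ and apply Lemma \ref{le:max} on $[t,t_*]$ with $b$ frozen at
$b(t)$. We find $\psi(0,t_*)\le m(t)+K/N$. As $m=\av\psi_r+\av h_r$, this
proves \eqref{flat1}. Finally, $\Delta h=P$,
$\frac12\Delta h^2=|v|^2+hP$ and $|\Delta d_r^{-3}|\le Cr^{-2}\varphi_r$. Hence
\[
\int Pd_r^{-3}\le Cr^{-2}\av{|h|}_r,\qquad
\int|v|^2d_r^{-3}\le CMr^{-2}\av{|h|}_r+M\int Pd_r^{-3},
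\]
and \eqref{flat2} follows from \eqref{hsmall}.
\end{proof}

\begin{lemma}\label{le:cold}
With the hypotheses of Proposition \ref{pr:hot},
\begin{equation}\label{cold}
\Av\big(r^2\av\theta_r\big)\le KN^{-1/5},\qquad
\Av\Big(r^2\int\theta d_r^{-3}\Big)\le K.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{basic} and \eqref{mean},
\[
\frac d{dt}\av\psi_{r(t)}+k\av\theta_r\le C\int(P+|v|^2)d_r^{-3}+C\zeta.
\]
Integration over $J$ and \eqref{flat2} give the first bound.

For the second, let $s_0=e^{2N}$ and write
\[
d_r^{-3}=d_{s_0}^{-3}+4\pi\int_r^{s_0}\varphi_s\,\frac{ds}s.
\]
We have $\int\theta d_{s_0}^{-3}\le Cs_0^{-1/2}\|\nabla\theta\|_2$, whose
integral over $J$ is at most $C$ by \eqref{hyp}. For fixed $s$, the set
$J_s=\{t\in J:r(t)\le s\}$ is an interval of length at most $s^2$. So
\eqref{basic} and \eqref{mean}, with the fixed radius $s$, give
$\int_{J_s}\av\theta_s\,dt\le K$. By Fubini's theorem,
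\[
\int_J\int\theta d_r^{-3}\le C+K\int_{e^{-9N/2}}^{e^{2N}}\frac{ds}s\le KN.\qedhere
\]
\end{proof}

The next lemma is the monotonicity formula. It controls the gas whose
temperature is comparable to $r^{-2}$. For $\sigma>0$ let
\[
F_\sigma=\frac\theta{1+\sigma\theta}\le\min\Big\{\theta,\frac1\sigma\Big\}.
\]

\begin{lemma}\label{le:mono}
Assume the hypotheses of Proposition \ref{pr:hot}. If $\sigma(t)$ and $r(t)$
are any positive $C^1$ functions with $r'\le0$, then on $I$
\begin{equation}\label{mono}
\begin{split}
\frac d{dt}\int\rho F_\sigma\Gamma_r\ge{}&(-\sigma'-4\gamma)\int\rho F_\sigma^2\Gamma_r
-k\av{F_\sigma}_r\\
&-\int\rho F_\sigma|v|\frac{\Gamma_r}{d_r}-K\Big(\zeta+\frac{\zeta^{1/2}}r\Big).
\end{split}
\end{equation}
For $r=\sqrt{t_*-t}$ and $c_1=4\gamma+2$,
\begin{equation}\label{warm}
\Av\Big(r^2\int\rho F_{c_1r^2}^2\Gamma_r\Big)\le KN^{-1/5}.
\end{equation}
\end{lemma}

\begin{proof}
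Since $Q\ge0$ and $\di u=P+\di w$, we have
$\cH\ge-2\gamma P^2-C|\nabla w|^2$. The function $F_\sigma$ is concave in
$\theta$, with $0\le\partial_\theta F_\sigma\le1$ and
$\theta^2\partial_\theta F_\sigma=F_\sigma^2=-\partial_\sigma F_\sigma$.
Multiplying the temperature equation by $\partial_\theta F_\sigma$ and using
$\rho\le2$, we get
\[
(\rho F_\sigma)_t+\di(\rho F_\sigma u)\ge
k\Delta F_\sigma+(-\sigma'-4\gamma)\rho F_\sigma^2-C|\nabla w|^2.
\]
Test this with $\Gamma_r\in D_0^1$. As $\partial_t\Gamma_r\ge0$, \eqref{err} and
\eqref{basic} give \eqref{mono}.

Now take $r=\sqrt{t_*-t}$ and $\sigma=c_1r^2$, so that $-\sigma'-4\gamma=2$.
We have
\[
\int\rho F_\sigma|v|\frac{\Gamma_r}{d_r}\le\int\rho F_\sigma^2\Gamma_r+C\int|v|^2d_r^{-3},
\qquad \int_J\frac{\zeta^{1/2}}r\,dt\le\Big(N\int_J\zeta\Big)^{1/2}\le1,
\]
and $0\le\int\rho F_\sigma\Gamma_r\le M$. Integrating \eqref{mono} over $J$ and
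using \eqref{flat2} and \eqref{cold} proves \eqref{warm}.
\end{proof}

Temperatures far above $r^{-2}$ are handled by a weighted energy estimate.

\begin{lemma}\label{le:wen}
With the hypotheses of Proposition \ref{pr:hot},
\begin{equation}\label{wen}
\Av\Big(r^2\int\rho\theta^2\Gamma_r\Big)\le K.
\end{equation}
\end{lemma}

\begin{proof}
Write $\|h\|_*^2=\int|h|^2\Gamma_r$ and $\Pi=\|P\|_*$. Then
$\Pi^2\le2\int\rho\theta^2\Gamma_r$ and $\|v\|_*\le M$. By \eqref{null} and
\eqref{CZ}, $\|\nabla v\|_*\le C\Pi$ and $\|D\|_*\le C\||v|^2\|_*$. Moreover,
\[
\int|v|^4\Gamma_r=\int\psi\di(|v|^2v\Gamma_r)
\le CM\||v|^2\|_*\Big(\|\nabla v\|_*+\frac{\|v\|_*}r\Big).
\]
Thus
\begin{equation}\label{v4}
\||v|^2\|_*+\|D\|_*\le CM(\Pi+M/r).
\end{equation}
Testing $-\Delta D=\di(Pv)$ with $\psi\Gamma_r$ gives
\[
\int DP\Gamma_r=\int P|v|^2\Gamma_r-\int\psi Pv\cdot\nabla\Gamma_r
-\int D\,(2v\cdot\nabla\Gamma_r+\psi\varphi_r).
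\]
Since $\|\varphi_r/\Gamma_r\|_*\le C/r$, it follows that
\begin{equation}\label{DP}
-\int DP\Gamma_r\le K(\Pi r^{-1}+r^{-2}).
\end{equation}

Let $0<\alpha\le1/(2M)$ and $G(\psi)=\psi-\alpha\psi^2/2$, so that
$0\le G\le M$ and $\frac12\le G'\le1$. Consider $W=\int PG(\psi)\Gamma_r$, which
lies in $[0,M^2]$. Using $P_t=-\Delta\psi_t$ we obtain
\[
W'\le\int\psi_t\,\Xi\,\Gamma_r+\frac{M^2}{r^2},\qquad
\Xi=2G'P+\alpha|v|^2+2G'v\cdot\frac{\nabla\Gamma_r}{\Gamma_r}+G\frac{\varphi_r}{\Gamma_r}.
\]
The function $\Xi$ satisfies
\begin{equation}\label{Xi}
\Xi\ge P-\frac1{\alpha d_r^2},\qquad
\|\Xi-2P\|_*\le C\alpha M\Pi+\frac{CM}r,\qquad \int|\Xi|\Gamma_r\le KN.
\end{equation}
The first bound is Young's inequality, and the second follows from
\eqref{v4}. The third follows from \eqref{basic},
$\|v\|_2^2=\int P\psi\le M^2$ and, for $t\in J$,
\[
\int|v|d_r^{-2}\le C\|v\|_*\Big(\int_{|y|\le1}d_r^{-3}\Big)^{1/2}+C\|v\|_2\le KN^{1/2}.
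\]
We substitute \eqref{psi} for $\psi_t$. By \eqref{err} and
\eqref{v4}--\eqref{Xi},
\begin{align*}
-k\int\theta\,\Xi\,\Gamma_r&\le-k\int\rho\theta^2\Gamma_r+\frac k\alpha\int\theta d_r^{-3},\\
-\int\Big(\frac{c_0}2|v|^2+(1+c_0)D\Big)\Xi\,\Gamma_r
&\le C_1\alpha M^2\Pi^2+K(\Pi r^{-1}+r^{-2}),\\
\int(w\cdot v+f)\,\Xi\,\Gamma_r&\le K\zeta^{1/2}(\Pi+r^{-1})+KN\zeta,
\end{align*}
with $C_1=C_1(\gamma,\ell)\ge1$. In the second line we split
$\Xi=2P+(\Xi-2P)$. The choice $\alpha=k/(8C_1M^2)$ and Young's inequality
lead to
\[
W'+\frac k2\int\rho\theta^2\Gamma_r\le K\Big(r^{-2}+N\zeta+\int\theta d_r^{-3}\Big).
\]
Integrate over $J$ and use \eqref{cold}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:hot}]
Let $\eta=N^{-1/10}$ and $\sigma=\eta^{-1/2}r^2$. Considering the three ranges
$r^2\theta\le\eta$, $\eta<r^2\theta\le\eta^{-1}$ and $r^2\theta>\eta^{-1}$, we see
that
\[
\theta\le(1+\eta^{1/2})F_\sigma+C\eta^{-1}r^2F_{c_1r^2}^2+\eta r^2\theta^2.
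\]
Multiply by $\rho\Gamma_r$, integrate and average. By \eqref{flat1},
\eqref{warm} and \eqref{wen}, there is $t\in J$ with
\[
\psi(0,t_*)\le\int(\rho F_\sigma)(t)\,\Gamma_r+KN^{-1/20}.
\]
Freeze $r$ and $\sigma$ at their values at this time, and apply
\eqref{mono} on $[t,t_*]$, an interval of length $r^2$. Since
$F_\sigma\le\eta^{1/2}r^{-2}$, \eqref{basic} gives
\[
\int\rho F_\sigma^2\Gamma_r+k\av{F_\sigma}_r\le K\eta^{1/2}r^{-2},\qquad
\int\rho F_\sigma|v|\frac{\Gamma_r}{d_r}\le K\eta^{1/4}r^{-2}.
\]
As $\Gamma_r\le\Gamma$, we conclude that
\[
\int(\rho\theta)(t_*)\,\Gamma=\psi(0,t_*)\le\int(\rho F_\sigma)(t_*)\,\Gamma+KN^{-1/40}.
\]
Finally $\sigma\ge e^{-9N}$, so
$\theta-F_\sigma\ge\frac12\theta\one_{\{\theta>e^{9N}\}}$.
\end{proof}

\section{Global strong solution}\label{s4}

Put $\Lambda=1+1/k$, so that \eqref{crit} reads
$\log(1/\ep)\ge C_*\Lambda^p$. In this section $K$ stands for quantities
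$C\Lambda^j$ with absolute exponents $j$. They do not depend on $T$, $\ep$,
$C_*$ or $p$, and only finitely many of them occur. Choosing $p$ and $C_*$
large, we may therefore assume that each of them satisfies
\begin{equation}\label{small}
K\le e^K\le\ep^{-1/100}.
\end{equation}
We use the functions of time
\begin{gather*}
Y=\int\rho\theta^2,\qquad
A=\int\big(\tilde\mu|\nabla w|^2+(1-\tilde\mu)(\di w)^2\big),\\
X=(Y+A)^{1/2}\big(\|\nabla\theta\|_2+\|\nabla^2w\|_2\big),\qquad
Z=\|v\|_6^2\|P\|_3^2+(Y+A)\|\nabla w\|_2\|\nabla^2w\|_2.
\end{gather*}
Since $\|\nabla v\|_s\le C\|P\|_s$ for $2\le s\le6$, the quantities $Y+A$ and
$Y+\|\nabla u\|_2^2$ are comparable. By the Sobolev inequality and
\eqref{U1},
\begin{gather}
\|v\|_6^2\|P\|_3^2\le C\min\Big\{\Psi\int P\theta^2,\ Y^{3/2}\|\nabla\theta\|_2\Big\},\label{Z1}\\
Z\le C(Y+A)X,\qquad \|\nabla u\|_2\|\nabla u\|_6\le CX.\label{Z2}
\end{gather}
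Define also
\[
A_1(T)=\ep\sup_{[0,T]}A+\int_0^T\|\nabla^2w\|_2^2,\qquad
A_2(T)=k\sup_{[0,T]}Y+k^2\int_0^T\|\nabla\theta\|_2^2.
\]
Theorem \ref{th1} rests on two propositions. The constant
$C_0=C_0(\gamma,\ell)$ in the first is fixed in \eqref{C0}.

\begin{proposition}\label{pr:A}
Assume \eqref{crit} and $k\le\ep^{-3/2}$. If
\[
A_1(T)\le2C_0,\qquad A_2(T)\le2\ep^{-19/10},\qquad
\rho\le2\ \text{ on }\R^3\times[0,T],
\]
then the same three bounds hold with the factor $\frac32$ in place of $2$.
\end{proposition}

\begin{proposition}\label{pr:B}
Assume \eqref{crit} and $k>\ep^{-3/2}$. If
\[
\int_0^TX\,dt\le2\ep^{-1/2},\qquad \rho\le2\ \text{ on }\R^3\times[0,T],
\]
then both bounds hold with the factor $\frac32$ in place of $2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $[0,T^*)$ be the maximal interval of existence from Appendix A. The
quantities in the two propositions are continuous in $T$, and the
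relevant bounds hold strictly at $T=0$. So the improved bounds hold for
all $T<T^*$. Then $\rho\le\frac32$, and $\|\nabla u\|_2^2\le C(Y+A)$ is bounded
on $[0,T^*)$; for $k>\ep^{-3/2}$ this is \eqref{Hb} below. By the Sobolev
inequality and \eqref{serrin}, $T^*=\infty$.
\end{proof}

We prepare the proofs of the propositions with two lemmas that hold for
all $k>0$.

\begin{lemma}\label{le:en}
If $\rho\le2$, then
\begin{gather}
\|P\|_1+\ep\|\sqrt\rho u\|_2^2\le C,\qquad \Psi+\int P\psi\le CY^{1/3},\label{en0}\\
\ep\frac d{dt}\|\sqrt\rho u\|_2^2+\tilde\mu\|\nabla u\|_2^2\le CY,\label{en1}\\
kY'+k^2\|\nabla\theta\|_2^2\le CZ,\label{en2}\\
A'+\frac1{C\ep}\|\nabla^2w\|_2^2\le C\ep\big(k^2\|\nabla\theta\|_2^2+Z\big).\label{en3}
\end{gather}
\end{lemma}

\begin{proof}
Testing the momentum equation with $u$ gives \eqref{en1} and
$\int\cH=-\frac{\ep(\gamma-1)}2\frac d{dt}\|\sqrt\rho u\|_2^2$. Test the
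temperature equation with $\chi_n=(1+|x|^2/n^2)^{-1/2}\in D^1_0$. Since
$\int\theta\Delta\chi_n\le0$, the limit $n\to\infty$ shows that
$\|P\|_1+\frac{\ep(\gamma-1)}2\|\sqrt\rho u\|_2^2$ does not increase. With
\eqref{ndata} and \eqref{U1} this proves \eqref{en0}.

By \eqref{null}, \eqref{Hsplit}, the embedding $L^{6/5}\subset\dot H^{-1}$ and
\eqref{agmon},
\[
\|\cH\|_{\dot H^{-1}}+\|Pu\|_2+\|u\cdot\nabla u\|_2
\le C\|v\|_6\|P\|_3+C(Y+A)^{1/2}\big(\|w\|_\infty+\|\nabla w\|_3\big)\le CZ^{1/2}.
\]
Testing the temperature equation with $\theta$ now gives \eqref{en2}. Also
\[
\|v_t\|_2=\|P_t\|_{\dot H^{-1}}\le k\|\nabla\theta\|_2+CZ^{1/2}.
\]
As $P_t\in L^\infty(0,T;L^2)$, we have $w_t\in L^2(0,T;D_0^1)$. Testing
$\ep\rho\dot u=\cL w$ with $w_t=\dot u-v_t-u\cdot\nabla u$ yields
\[
\frac12A'+\ep\|\sqrt\rho\dot u\|_2^2=\ep\int\rho\dot u\cdot(v_t+u\cdot\nabla u).
\]
Since $\|\nabla^2w\|_2\le C\ep\|\sqrt\rho\dot u\|_2$, \eqref{en3} follows.
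\end{proof}

By \eqref{ndata}, $A(0)\le C/\ep$. So \eqref{en3} provides $C_0$ such that,
as long as $\rho\le2$,
\begin{equation}\label{C0}
A_1(T)\le C_0+C_0\ep^2\int_0^T\big(k^2\|\nabla\theta\|_2^2+Z\big)\,dt.
\end{equation}

\begin{lemma}\label{le:rho}
Let $\xi=\Gamma*\di(\rho u)$. If $\rho\le2$ on $[0,T]$, then
\begin{equation}\label{rho}
\rho\le\exp\Big\{C\ep\Big(\sup_{[0,T]}\|\xi\|_\infty+\int_0^TX\,dt\Big)\Big\}.
\end{equation}
Moreover, for $z\in D^1_0$,
\begin{equation}\label{xi}
\|\Gamma*\di(\rho z)\|_\infty\le C\|\sqrt\rho z\|_2^{1/2}\|\nabla z\|_2^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
From $\Delta\di w=\ep\di(\rho\dot u)$ we get $-\di w=\ep(\dot\xi+\mathcal C)$,
where
\[
\mathcal C(x)=\int(\partial_i\partial_j\Gamma)(x-y)\big(u_i(y)-u_i(x)\big)(\rho u_j)(y)\,dy.
\]
Split the integral at $|y-x|=s$. Morrey's inequality gives
$|\mathcal C|\le C\|u\|_\infty(s^{1/2}\|\nabla u\|_6+s^{-1/2}\|u\|_6)$.
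Optimizing in $s$ and using $\|u\|_\infty^2\le C\|u\|_6\|\nabla u\|_6$ and
\eqref{Z2}, we find $|\mathcal C|\le CX$.

Particle paths exist because $u\in L^2(0,T;W^{1,\infty})$, and vacuum is
preserved along them. Along almost every other path,
$\frac d{dt}(\log\rho-\ep\xi)=-P+\ep\mathcal C\le C\ep X$. This proves
\eqref{rho}. The same splitting bounds the left side of \eqref{xi} by
$C(s^{1/2}\|\rho z\|_6+s^{-1/2}\|\rho z\|_2)$, which gives \eqref{xi}.
\end{proof}

\subsection{Proof of Proposition \ref{pr:A}}

\begin{lemma}\label{le:K}
With the hypotheses of Proposition \ref{pr:A},
\begin{equation}\label{K}
\sup_{[0,T]}\Psi+\int_0^T(Y+A+\zeta)\,dt\le K.
\end{equation}
\end{lemma}

\begin{proof}
Let $y=1+\int_0^TY$. By \eqref{en1}, $\int_0^T(Y+A)\le Cy$. By \eqref{U3},
$V^2\le CY$. Hence $A_1(T)\le2C_0$ gives $\int_0^T\zeta\le Cy^{1/2}$.

Multiply \eqref{psi} by $P$ and integrate. Since $\int PD=\int P|v|^2$ and
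$\|P\|_1\le C$,
\begin{equation}\label{pot}
\frac12\frac d{dt}\int P\psi+kY\le C\zeta.
\end{equation}
Thus $y\le1+Cy^{1/2}/k$, that is, $y\le C\Lambda^2$. The bound on $\Psi$ now
follows from Lemma \ref{le:max} and $\Psi(0)\le C$.
\end{proof}

\begin{lemma}
With the hypotheses of Proposition \ref{pr:A}, $A_1(T)\le\frac32C_0$ and
$\rho\le\frac32$.
\end{lemma}

\begin{proof}
By \eqref{Z1} and \eqref{U2},
\begin{equation}\label{Z3}
Z\le C\Psi^2\|\nabla\theta\|_2^2+(Y+A)\zeta.
\end{equation}
So $\int_0^TZ\le K\ep^{-19/10}$, and \eqref{C0} gives
$A_1(T)\le C_0+K\ep^{1/10}$. By \eqref{K}, \eqref{xi} and \eqref{en0},
\[
\ep\int_0^TX\,dt\le K\ep^{1/20},\qquad
\ep\|\xi\|_\infty\le C\ep^{3/4}(Y+A)^{1/4}\le K\ep^{1/4}.
\]
Both claims follow from \eqref{rho} and \eqref{small}.
\end{proof}

\begin{lemma}
With the hypotheses of Proposition \ref{pr:A},
$A_2(T)\le\frac32\ep^{-19/10}$.
\end{lemma}

\begin{proof}
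For $k\ge1$ the right side of \eqref{K} is at most $C$. Then \eqref{en2},
\eqref{Z3} and $A\le C/\ep$ give
\[
A_2(T)\le Ck+C\ep^{-1}+Ck^{-1}A_2(T).
\]
So there is $k_1=k_1(\gamma,\ell)$ such that $A_2(T)\le C\ep^{-3/2}$ when
$k\ge k_1$. From now on let $k\le k_1$, and put
\[
N=\tfrac15\log(1/\ep),\qquad t_1=e^{-8N}=\ep^{8/5}.
\]

{\it Step 1: $t\le\min\{t_1,T\}$.} By \eqref{en2} and the second bound in
\eqref{Z1},
\[
Y'+\frac k2\|\nabla\theta\|_2^2\le KY^3+K(Y+\ep^{-1})\|\nabla w\|_2\|\nabla^2w\|_2.
\]
Here $\int_0^t\|\nabla w\|_2\|\nabla^2w\|_2\le C(t_1/\ep)^{1/2}=C\ep^{3/10}$. As
long as $Y\le\ep^{-3/4}$, it follows that
\begin{equation}\label{early}
Y(t)+\frac k2\int_0^t\|\nabla\theta\|_2^2
\le1+K\ep^{-13/20}+K\ep^{-7/10}<\ep^{-3/4}.
\end{equation}
By continuity, \eqref{early} holds up to $\min\{t_1,T\}$.

{\it Step 2: $t_1\le t_*\le T$.} We verify \eqref{hyp} on $I=[t_*-t_1,t_*]$.
Its first two conditions hold with $M=K$ by \eqref{en0} and \eqref{K}.
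Next,
\[
\int_I\|\nabla\theta\|_2\le K\big(t_1\ep^{-19/10}\big)^{1/2}=K\ep^{-3/20}\le\ep^{-1/5}=e^N.
\]
By \eqref{U3}, $V^2\le K\|\nabla\theta\|_2^{2/3}$. Therefore
\[
\Big(\int_I\zeta\Big)^2\le C\int_I(V^2+A)
\le Kt_1^{2/3}\ep^{-19/30}+Ct_1\ep^{-1}\le K\ep^{13/30}\le e^{-2N}\le N^{-2}.
\]
So Proposition \ref{pr:hot} applies. We split $\int P\theta^2$ at the level
$\theta=e^{9N}=\ep^{-9/5}$ and use \eqref{U2} with
$g=P\one_{\{\theta>e^{9N}\}}$. At every time in $[t_1,T]$ this gives
\[
\int P\theta^2\le KN^{-1/40}\|\nabla\theta\|_2^2+\ep^{-9/5}Y.
\]
By \eqref{en2}, \eqref{Z1} and \eqref{K},
\[
Y'+k\|\nabla\theta\|_2^2\le KN^{-1/40}\|\nabla\theta\|_2^2+K\ep^{-9/5}Y+K(Y+\ep^{-1})\zeta.
\]
Applying \eqref{small} to $(2K\Lambda)^{40}$ shows that $KN^{-1/40}\le k/2$, so
the first term on the right is absorbed. We integrate the second term by
\eqref{K} and apply Gronwall's inequality to the third. With
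\eqref{early} we obtain $A_2(T)\le Ke^K\ep^{-9/5}\le\ep^{-19/10}$.
\end{proof}

This completes the proof of Proposition \ref{pr:A}.

\subsection{Proof of Proposition \ref{pr:B}}

When $k$ is very large, $v$ changes rapidly during an initial layer. We
compensate with a weight in time. All time integrals below are
restricted to $[0,T]$.

{\it Step 1: rough bounds.} Let $H=A+C_2\ep kY$ with
$C_2=C_2(\gamma,\ell)\ge1$ large. Since $\ep k\ge1$, we have $Y+A\le H$. By
\eqref{en2}, \eqref{en3} and \eqref{Z2},
\begin{equation}\label{H}
H'+\frac1{C\ep}\big(\|\nabla^2w\|_2^2+\|\nabla\theta\|_2^2\big)\le C\ep XH.
\end{equation}
As $\ep\int X\le2$ and $k>\ep^{-3/2}$, this and \eqref{en2} give
\begin{equation}\label{Hb}
Y+A\le H\le C(\ep^{-1}+\ep k),\qquad Y\le1+\frac Ck\sup H\int_0^T X\le C.
\end{equation}
Hence $\Psi\le C$ and $\|v\|_3\le C\|P\|_{3/2}\le C$. Testing the temperature
equation with $\psi$, we get
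\begin{equation}\label{pot2}
\frac d{dt}\int P\psi+2kY=2\int\psi\cH-2\int Pu\cdot v\le C(Y+A).
\end{equation}
Since $k$ is large, \eqref{pot2} and \eqref{en1} imply
\begin{equation}\label{YA}
\int_0^T(Y+A)\,dt\le C.
\end{equation}

The difference $z=u-u_0$ solves
$\ep\rho\dot z-\cL z=\cL u_0-\nabla P-\ep\rho u\cdot\nabla u_0$. Thus
\[
\frac\ep2\frac d{dt}\|\sqrt\rho z\|_2^2+\tilde\mu\|\nabla z\|_2^2
\le C\big(\ep^{-1/2}+\ep^{1/2}\|\rho u\|_3\big)\|\nabla z\|_2.
\]
By \eqref{en0},
$\ep^{1/2}\|\rho u\|_3\le C\ep^{1/4}\|\nabla u\|_2^{1/2}\le C(1+\|\nabla z\|_2^{1/2})$.
Young's inequality then yields
\begin{equation}\label{short}
\ep\|\sqrt\rho z(t)\|_2^2+\int_0^t(Y+A)\le Ct/\ep.
\end{equation}

{\it Step 2: a weighted bound.} Put
\[
s=1+kt,\qquad \beta=\max\{1,\ep^2k\},\qquad \varpi(t)=\min\{1,s^{5/4}/\beta\},
\]
and let $t_2\ge0$ be the time at which $s^{5/4}=\beta$. We claim that
$\int\varpi'H\,dt\le C/\ep$. This is trivial if $t_2=0$. Otherwise
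$\beta=\ep^2k$, and \eqref{short} gives
\[
\int_0^{t_2}s^{1/4}(Y+A)\,dt\le C\beta^{1/5}t_2/\ep\le C\beta/(k\ep)=C\ep.
\]
Multiply \eqref{pot2} by $s^{1/4}$. By \eqref{en0} and Young's inequality,
\[
(s^{1/4})'\int P\psi\le Cks^{-3/4}Y^{1/3}\le ks^{1/4}Y+Cks^{-5/4},
\]
so $k\int_0^{t_2}s^{1/4}Y\,dt\le C$. Hence $\int_0^{t_2}s^{1/4}H\,dt\le C\ep$.
Since $\varpi'=\frac54\ep^{-2}s^{1/4}$ on $(0,t_2)$, the claim follows.

We also have $\varpi(0)H(0)\le C/\ep$. Multiplying \eqref{H} by $\varpi$ and
using Gronwall's inequality, we obtain
\begin{equation}\label{wH}
\ep\sup_{[0,T]}\varpi H+\int_0^T\varpi\big(\|\nabla^2w\|_2^2+\|\nabla\theta\|_2^2\big)\,dt\le C.
\end{equation}
Next, $1/\varpi\le1+\ep^2ks^{-5/4}$. As $s^{-5/4}$ decreases, \eqref{YA},
\eqref{short} and an integration by parts give
\[
\int_0^T\frac{Y+A}\varpi\,dt\le C+C\ep k\int_0^\infty s^{-5/4}\,dt\le C.
\]
By the Cauchy--Schwarz inequality and \eqref{wH},
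$\int_0^TX\le C\le\frac32\ep^{-1/2}$.

{\it Step 3: the density.} For $t\ge t_2$, \eqref{xi}, \eqref{en0} and
\eqref{wH} give $\|\xi\|_\infty\le C\ep^{-1/2}$. For $t<t_2$ we have
$t\le\ep^2\varpi$. So \eqref{short}, \eqref{wH} and \eqref{en0} imply
\[
\|\sqrt\rho z\|_2^2\le C\varpi,\qquad \|\nabla z\|_2^2\le\frac C{\ep\varpi},\qquad
\|\sqrt\rho u_0\|_2^2\le\frac C\ep.
\]
Applying \eqref{xi} to $z$ and $u_0$ separately, we again get
$\|\xi\|_\infty\le C\ep^{-1/2}$. By \eqref{rho},
$\rho\le\exp(C\ep^{1/2})\le\frac32$. \qed

\section{Asymptotic behavior in time}\label{s5}

\begin{proof}[Proof of Theorem \ref{th2}]
Here $\bar C$ may depend on all the quantities listed in the theorem. In
both cases of Section \ref{s4} we found $\int_0^\infty X\,dt\le\bar C$.
Conservation of mass and $\rho\le2$ give
\[
\int\rho h^2\le\|\rho\|_{3/2}\|h\|_6^2\le\bar C\|\nabla h\|_2^2,\qquad h\in D^1_0.
\]
Let $\mathcal F=A+\ep\|\sqrt\rho u\|_2^2+aY$ with a large constant $a$. Then
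$\mathcal F\le\bar C(\|\nabla u\|_2^2+\|\nabla\theta\|_2^2)$. Add \eqref{en1},
\eqref{en3} and $a/k$ times \eqref{en2}. For large $a$ the terms $CY$ and
$C\ep k^2\|\nabla\theta\|_2^2$ are absorbed, and \eqref{Z2} leaves
\[
\mathcal F'+\bar C^{-1}\mathcal F\le\bar CX\mathcal F.
\]
Gronwall's inequality gives $\mathcal F\le\bar Ce^{-t/\bar C}$. Since
$\|\nabla u\|_2^2\le C(Y+A)$, the theorem follows on returning to the
original units.
\end{proof}

\section{Appendix}

\noindent{\bf Appendix A} (Local solution and continuation).
{\it Assume \eqref{data} and \eqref{comp}, with $\mu,\kappa>0$ and
$2\mu+3\lambda\ge0$. Then \eqref{NS}--\eqref{IC} has a unique strong solution
on a maximal interval $[0,T^*)$. If $T^*<\infty$, then}
\begin{equation}\label{serrin}
\lim_{T\nearrow T^*}\big(\|\rho\|_{L^\infty(0,T;L^\infty)}+\|u\|_{L^4(0,T;L^6)}\big)=\infty.
\end{equation}
Existence and uniqueness are proved in \cite{CK}; see also \cite{WZ}.
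Statement \eqref{serrin} is the Serrin-type criterion of Huang and Li
\cite{HL13} with zero magnetic field.

\medskip
\noindent{\bf Appendix B} (Some inequalities).
For $w\in D^1_0\cap D^2$ and $x\in\R^3$, the Hardy and Gagliardo--Nirenberg
inequalities give
\begin{gather}
\Big\|\frac{w-w(x)}{|\cdot-x|^2}\Big\|_2\le2\Big\|\frac{\nabla w}{|\cdot-x|}\Big\|_2
\le4\|\nabla^2w\|_2,\label{hardy}\\
\|w\|_\infty^2+\|\nabla w\|_3^2\le C\|\nabla w\|_2\|\nabla^2w\|_2.\label{agmon}
\end{gather}
The first step in \eqref{hardy} is the one-dimensional Hardy inequality
on rays from $x$.

The function $\Gamma_1$ is a Muckenhoupt $A_2$ weight. By \cite{CF} and
dilation, the Riesz transforms $\mathcal R_i$ satisfy
\begin{equation}\label{CZ}
\int|\mathcal R_i\mathcal R_jh|^2\Gamma_r\le C\int|h|^2\Gamma_r
\qquad\text{uniformly in }r>0.
\end{equation}

{\it Let $0\le g\in L^1\cap L^\infty$, $U=\Gamma*g$ and $\bar U=\|U\|_\infty$.
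Then, for $h\in D_0^1$ and $x\in\R^3$,}
\begin{gather}
\bar U\le C\|g\|_1^{1/3}\|g\|_2^{2/3},\qquad \|\nabla U\|_6^2\le C\bar U\|g\|_3,\label{U1}\\
\Gamma*|\nabla U|^2\le\bar U^2,\qquad \int gh^2\le\bar U\|\nabla h\|_2^2,\label{U2}\\
\int\frac{|\nabla U(y)|^2}{|y-x|^2}\,dy
\le C\min\big\{\|g\|_2^2,\ \bar U^{4/3}\|g\|_6^{2/3}\big\}.\label{U3}
\end{gather}

\begin{proof}
We may assume $g\not\equiv0$, so that $U>0$. Splitting the convolutions at
radius $s$ gives
\[
U\le C\big(s^{1/2}\|g\|_2+\|g\|_1/s\big),\qquad
|\nabla U|\le C\big(s^{1/2}\|g\|_6+\bar U/s\big).
\]
Optimizing in $s$ proves the first bound in \eqref{U1}, and also
$\|\nabla U\|_\infty\le C\bar U^{1/3}\|g\|_6^{2/3}$. The second bound in
\eqref{U1} follows from
\[
\int|\nabla U|^6=-\int U\di(|\nabla U|^4\nabla U)\le C\bar U\|\nabla U\|_6^4\|\nabla^2U\|_3.
\]
For \eqref{U2}, note that $\Gamma*|\nabla U|^2=\Gamma*(Ug)-U^2/2$. Also, for
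$h\in C_c^\infty$,
\[
\int\frac{gh^2}U=\int\nabla U\cdot\nabla\frac{h^2}U\le\int|\nabla h|^2,
\]
and the general case follows by density. The first bound in \eqref{U3} is
Hardy's inequality. For the second, \eqref{U2} shows that the integral is
at most $4\pi(s\|\nabla U\|_\infty^2+\bar U^2/s)$ for every $s>0$, hence at most
$C\bar U\|\nabla U\|_\infty$.
\end{proof}

\end{document}
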